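# Multiphoton Susceptibilities of a Decoherent Two Level System: Exact Weights, Dark Points and Line Shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-photon absorption of a two level system is determined, for every $k$, across the localization transition induced by $N$ slow environment spins. For arbitrary bounded couplings and frequencies, the integrated weight is proved to equal one explicit polynomial in the order parameter $m$, up to an error $O(N^{-1/2})$ that is uniform through the transition. The known one- and two-photon laws of the Mermin model are the first two cases. For $k\ge3$ the absorption is extinguished inside the decoherent phase, at the rational values $m=1-2j/k$. For uniform couplings we also obtain the limiting line shapes, and the leading weight wherever the polynomial vanishes. Even-order absorption scales as $N^{-1}$ in the coherent phase and as $N^{-2/3}$ in the critical region.

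## I. Introduction

A two level system (TLS) coupled strongly enough to its environment localizes [1]. Mermin [2] gave a simple model of this transition. We study it with arbitrary couplings and frequencies ($\hbar=1$):

$$
H=\frac t2\sigma_x+\frac12\sigma_zB+H_E,\qquad B=\frac1N\sum_{j=1}^N\lambda_js_j^x,\qquad H_E=\frac1{2N}\sum_{j=1}^N\omega_js^z_j . \tag{1}
$$

The $\mathbf s_j$ are spins $1/2$. Mermin's model is the *uniform* case $\lambda_j=\lambda$, $\omega_j=\omega$.

For the uniform case, Levine [3] found that the integrated one- and two-photon weights are proportional to $1-m^2$ and $m^2(1-m^2)/\nu_0^2$. Here $m$ is the order parameter and $\nu_0$ a nominal resonance frequency. The two-photon result carries an error proportional to the width of the resonance, which was estimated as $O(\lambda^2/\omega)$ [3,4]. It gives no information beyond zero in the coherent phase or at the critical point.

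Later work gave the density of states of the Mermin model [5] and the low-energy theory of related central spin models [6]. In the closely related Rabi model, the critical ground state is described by a quartic oscillator [7,8], with the exponents of infinitely coordinated systems [9]. To our knowledge, the nonlinear response of (1) has not been taken beyond Ref. [3].

More is known about an *isolated* TLS. Shirley [10] found the odd-photon amplitudes at zero bias, and permanent dipoles are known to open the even ones [11,12]. Exact level crossings occur when the bias is a multiple of the photon energy [13,14], a condition that our dark points satisfy. The difficulty in (1) is that the bias is a quantum variable, whose dense excitation spectrum can be resonant with the intermediate photons.

Our findings are as follows.

1. For every $k$ and every environment (1), the integrated $k$-photon weight is
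$$
W_k=\Big(\frac{k^k}{k!}\Big)^{4}\,\frac{(1-m^2)^k}{t^{2k-2}}\prod_{j=1}^{k-1}\Big(m-1+\frac{2j}k\Big)^2+O(N^{-1/2}). \tag{2}
$$
The leading term has $\lfloor (k-1)/2\rfloor$ zeros, or *dark points*, with $0<m<1$.

2. The width of every resonance is $O(N^{-1/2})$, so the estimate $O(\lambda^2/\omega)$ does not describe it at large $N$.

3. In the uniform case the line is a negative binomial comb in the coherent phase, a one-sided edge at criticality, and a Gaussian in the decoherent phase. The Gaussian splits into a doublet at each dark point. Where the leading term of (2) vanishes, we find the true leading weight with its coefficient.

The physical picture is the semiclassical Franck–Condon principle [15], and the proof is in the spirit of space-adiabatic perturbation theory [16]. We begin with the ground state.

## II. The Mermin Model

Assume $0<\lambda_j,\omega_j\le\Lambda$ and $1/\Lambda\le t\le\Lambda$, with $\Lambda$ fixed. Positive constants $c,C$ and $O(\cdot)$ bounds never depend on $N$. In statements about general environments they depend on the model only through $\Lambda$. For vectors and operators, $O(\cdot)$ refers to the norm.

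If $B$ is frozen at a value $b$, the TLS has Hamiltonian $H_b=(t\sigma_x+b\sigma_z)/2$. Put

$$
\Delta(b)=\sqrt{t^2+b^2},\qquad \mu(b)=b/\Delta(b)=\cos\vartheta,\qquad 0<\vartheta<\pi .
$$

The eigenvalues $\mp\Delta/2$ have eigenvectors $e_-=(-\sin\frac\vartheta2,\cos\frac\vartheta2)$ and $e_+=i\sigma_ye_-$, with projectors $P_\mp(b)$. In this notation $H=H_B+H_E$.

The control parameter is $\kappa=2t\big/\big(N^{-1}\sum_j\lambda_j^2/\omega_j\big)$. For $\kappa\ge1$ set $m=0$. For $\kappa<1$ let $m\in(0,1)$ solve

$$
\frac{t}{\sqrt{1-m^2}}=\frac1{2N}\sum_j\frac{\lambda_j^2}{\sqrt{\omega_j^2+\lambda_j^2m^2}} . \tag{3}
$$

The root is unique, since the left side increases and the right side decreases. In the uniform case $m^2=(1-\kappa^2)/(1+\lambda^2\kappa^2/\omega^2)$, as in [3]. Define

$$
\Delta_0=\frac{t}{\sqrt{1-m^2}},\qquad b_0=m\Delta_0,\qquad D=B^2-b_0^2=\Delta(B)^2-\Delta_0^2 .
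$$

Equation (3) gives $b_0\le\Lambda/2$, so $\Delta_0$ is bounded.

We work in the joint eigenbasis $|s\rangle$ of the $s_j^x$. There $H_E$ connects $s$ to the configuration $s^j$ with spin $j$ flipped. The matrix element may be taken as $-\omega_j/4N$, and the flip changes $B$ by $\pm\lambda_j/N$. Bounding row and column sums gives

$$
\|[H_E,F(B)]\|\le C/N \tag{4}
$$

for every scalar or matrix function $F$ with bounded Lipschitz constant.

After conjugation by $\sigma_z$, $H$ is an irreducible matrix with nonpositive off-diagonal entries. By the Perron–Frobenius theorem its normalized ground state $\psi$ is unique. Let $E_0$ be its energy, and put $K=H-E_0\ge0$.

**Lemma 1.** *(a) $\|D^n\psi\|\le C_nN^{-n/2}$ for every $n$. (b) $\|P_+(B)\psi\|\le C/N$.*

*Proof.* (a) We combine the linearization of a mean-field interaction [17] with IMS localization [18]. Since $H_B\ge-\Delta(B)/2$,

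$$
H\ge H_E-\frac{B^2}{4\Delta_0}+\frac{b_0^2}{4\Delta_0}-\frac{\Delta_0}2+\frac{(\Delta(B)-\Delta_0)^2}{4\Delta_0}. \tag{5}
$$

The operator $X_y=H_E-yB/2\Delta_0+y^2/4\Delta_0$ describes independent spins. Its lowest eigenvalue is

$$
\mathcal E(y)=\frac{y^2}{4\Delta_0}-\frac1{4N}\sum_j\sqrt{\omega_j^2+\lambda_j^2y^2/\Delta_0^2}.
$$

This is convex in $y^2$. Its derivative in $y^2$ vanishes at $b_0^2$ if $\kappa<1$, by (3), and is nonnegative at $0$ if $\kappa\ge1$. Hence $X_y\ge\mathcal E(b_0)$ for all $y$.

Let $g_y=(N/2\pi)^{1/4}e^{-N(B-y)^2/4}$, so that $\int g_y^2\,dy=1$. The map $H_E\mapsto\int g_yH_Eg_y\,dy$ multiplies the flip amplitude of spin $j$ by $e^{-\lambda_j^2/8N}$. Also $\int g_y^2\,(y^2-2yB)\,dy=-B^2+1/N$. Therefore

$$
H_E-\frac{B^2}{4\Delta_0}=\int g_yX_yg_y\,dy+O(1/N)\ge\mathcal E(b_0)-C/N .
$$

The ground state of $X_{b_0}$ has $\langle B\rangle=b_0$. Using its product with $e_-(b_0)$ as a trial state gives $E_0\le\mathcal E(b_0)+b_0^2/4\Delta_0-\Delta_0/2$. Together with (5), this yields

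$$
cD^2\le K+C/N, \tag{6}
$$

which proves (a) for $n=1$.

For a real function $g$ of $B$, the relation $K\psi=0$ implies

$$
\langle g\psi,Kg\psi\rangle=\tfrac12\langle\psi,[g,[H_E,g]]\psi\rangle\le\sum_{s,j}\frac{\omega_j}{8N}\,[g(s)-g(s^j)]^2\,|\psi(s)|^2 .
$$

For $g=D^n$ we have $|g(s)-g(s^j)|\le CN^{-1}(|D(s)|+1/N)^{n-1}$. The expectation of (6) in $D^n\psi$ then gives

$$
\|D^{n+1}\psi\|^2\le C\big(N^{-1}\|D^n\psi\|^2+N^{-2}\|D^{n-1}\psi\|^2+N^{-2n}\big),
$$

and (a) follows by induction.

(b) Conjugation by $\sigma_y$ reverses $H_B$ and fixes $H_E$. Thus $K-2H_B=\sigma_yK\sigma_y\ge0$, and

$$
t\|P_+\psi\|^2\le\langle P_+\psi,KP_+\psi\rangle=\langle P_+\psi,[H_E,P_+]\psi\rangle .
$$

Now apply (4). ∎

In the uniform case the fluctuations can be resolved completely. The state $\psi$ is permutation symmetric, so we restrict to total spin $N/2$. The variable $x=2B/\lambda$ then runs over a lattice of spacing $2/N$ in $[-1,1]$.

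Fix $\lambda$ and $\omega$, and write $x=x_*+\ell\xi$. Put $\eta=\sqrt{1-x_*^2}$ and $\gamma_\pm=\sqrt{1\pm1/\kappa}$. There are three regimes.

| Regime | $x_*$ | $\ell$ | $U(\xi)$ |
|---|---|---|---|
| (i) fixed $\kappa>1$ | $0$ | $(2/N)^{1/2}$ | $\gamma_-^2\xi^2$ |
| (ii) $(1-1/\kappa)N^2\ell^4/4\to g\in\mathbb R$ | $0$ | $\big(\frac{16\lambda^2}{\lambda^2+\omega^2}\big)^{1/6}N^{-1/3}$ | $g\xi^2+\xi^4$ |
| (iii) fixed $\kappa<1$ | $2b_0/\lambda$ | $\eta\,(1-\kappa^2)^{-1/4}N^{-1/2}$ | $\xi^2/4$ |

Regime (ii) is the critical region $\kappa-1=O(N^{-2/3})$. In (iii), Eq. (3) gives $\eta=\omega/\sqrt{\omega^2+\lambda^2m^2}$ and $\Delta_0=\lambda^2\eta/2\omega$. Define

$$
\varepsilon=\frac{\omega\eta}{2N^2\ell^2},\qquad V_N(x)=-\frac12\Delta(\lambda x/2)-\frac\omega4\sqrt{(1+1/N)^2-x^2}.
$$

We identify lattice functions with step functions of $\xi$ having the same norm. In (iii) all functions will be even or odd in $x$. There we keep the half $x>0$ and multiply by $\sqrt2$.

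**Lemma 2.** *Let $\phi>0$ be the normalized ground state of $-\partial_\xi^2+U$, with eigenvalue $\epsilon_0$. Let $u(x)=e_-\cdot\psi(x)$. In each regime $u$ is even in $x$, $u\to\phi$ and $\xi u\to\xi\phi$ in $L^2$, and $E_0=V_N(x_*)+\varepsilon(\epsilon_0+o(1))$.*

This is a rigorous counterpart, for the Mermin model, of the effective oscillators in [6–8]. The proof is in Appendix B.

## III. The Linear Susceptibility

Let $K|f\rangle=E_f|f\rangle$. For $\nu>0$,

$$
\chi''(\nu)=\frac\pi4\sum_f|\langle f|\sigma_z|\psi\rangle|^2\,\delta(\nu-E_f).
$$

For a smooth real function $F$ on $(-1,1)$, either even or odd, define

$$
\Psi_F=F(\mu(B))\,i\sigma_y\psi .
$$

This state describes a vertical transition from $e_-$ to $e_+$ with amplitude $F$. Since $\sigma_ze_-=-\mu e_--\sqrt{1-\mu^2}\,e_+$, Lemma 1(b) gives

$$
\sigma_z\psi=-\mu(B)\psi-\Psi_{\sqrt{1-\mu^2}}+O(1/N). \tag{7}
$$

The first term has squared norm $m^2+O(N^{-1/2})$, and $\|K\mu(B)\psi\|\le C/N$ by (4). So $m^2$ is the weight transferred to zero frequency, which identifies $m$ as the order parameter.

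The second term is the principal resonance. We treat it for general $F$, because the multiphoton lines will turn out to have the same form. In the uniform case, let $\mu_*$ and $\Delta_*$ be the values of $\mu$ and $\Delta$ at $x_*$, and define a width $w$ and an operator $\mathsf K$ on $L^2(\mathbb R)$:

| Regime | $w$ | $\mathsf K$ |
|---|---|---|
| (i) | $\omega/4N$ | $-\partial_\xi^2+\gamma_+^2\xi^2-\gamma_-$ |
| (ii) | $\omega\ell^2/4\propto N^{-2/3}$ | $\xi^2$ |
| (iii) | $\lambda m\ell/2\propto N^{-1/2}$ | $\xi$ |

The *line shape* of a vector is the probability distribution of $Y=(K-\Delta_*)/w$ in the normalized vector.

**Lemma 3.** *(a) For any environment, $\|\Psi_F\|^2=F(m)^2+O(N^{-1/2})$ and $\|(K-\Delta_0)\Psi_F\|\le CN^{-1/2}$.*

*(b) In the uniform case, if $F(\mu_*)\ne0$, the line shape of $\Psi_F$ converges weakly to the distribution of $\mathsf K$ in $\phi$. If $\mu_*$ is a simple zero of $F$, it converges to the distribution of $\mathsf K$ in $\xi\phi/\|\xi\phi\|$, and*

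$$
\|\Psi_F\|^2\sim F'(\mu_*)^2\Big[\frac{\lambda(1-\mu_*^2)\,\ell}{2\Delta_*}\Big]^2\|\xi\phi\|^2 . \tag{8}
$$

Here and below, $\sim$ means that the ratio tends to one.

*Proof.* (a) The function $F(\mu(b))^2$ is smooth and even, hence Lipschitz in $b^2$. Lemma 1(a) gives the first claim. By (4) and Lemma 1(b),

$$
K\Psi_F=[H,F\,i\sigma_y]\psi=-2F\,i\sigma_yH_B\psi+O(1/N)=\Delta(B)\Psi_F+O(1/N).
$$

Lemma 1(a) then gives the second.

(b) We have $\Psi_F=Fu\,e_++O(1/N)$, and $Fu\to F(\mu_*)\phi$ by Lemma 2. At a simple zero, $F/\ell$ is bounded by $C|\xi|$ and converges locally uniformly to $F'(\mu_*)(d\mu/dx)\,\xi$, where $d\mu/dx=\lambda(1-\mu_*^2)/2\Delta_*$. Since $\xi u\to\xi\phi$ and $\ell\gg1/N$, this proves (8) and identifies the limiting vector.

For $\varphi\in C_c^\infty(\mathbb R)$, let $\hat\varphi$ be the lattice vector $\varphi(\xi)e_+$. In (iii), extend it to $x<0$ with the parity of $F$. Taylor expansion of the difference operator (B1), together with the value of $E_0$ in Lemma 2, gives

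$$
(K-\Delta_*)\hat\varphi=\big[\varepsilon(-\varphi''+U\varphi-\epsilon_0\varphi)+(\Delta-\Delta_*)\varphi\big]e_++o(\varepsilon).
$$

In (i) we have $w=\varepsilon$, $\epsilon_0=\gamma_-$ and $(\Delta-\Delta_*)/w\to2\xi^2/\kappa$. In (ii) and (iii) we have $\varepsilon/w\to0$, while $(\Delta-\Delta_*)/w$ tends to $\xi^2$ and $\xi$ respectively. In every case $Y\hat\varphi=\widehat{\mathsf K\varphi}+o(1)$. Hence, for nonreal $z$,

$$
(Y-z)^{-1}\widehat{(\mathsf K-z)\varphi}=\hat\varphi+o(1).
$$

Each $\mathsf K$ is essentially self-adjoint on $C_c^\infty$, so the functions $(\mathsf K-z)\varphi$ are dense. The resolvents are bounded by $1/|\mathrm{Im}\,z|$. Therefore the Stieltjes transforms of the line shapes converge, which implies weak convergence. ∎

The limits are explicit. Put $\beta=1/2$ for the vector $\phi$ and $\beta=3/2$ for $\xi\phi$.

In regime (i), let $\hat a$ be the annihilation operator of $\mathsf K$. Since $\phi\propto e^{-\gamma_-\xi^2/2}$,

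$$
\hat a\phi=\sqrt q\,\hat a^\dagger\phi\propto\xi\phi,\qquad \sqrt q=\frac{\gamma_+-\gamma_-}{\gamma_++\gamma_-}=\kappa-\sqrt{\kappa^2-1}.
$$

Thus $\phi\propto\exp(\sqrt q\,\hat a^{\dagger2}/2)|0\rangle$. Expanding the exponential gives a comb,

$$
\text{(i)}\qquad \mathrm{Prob}\big[Y=(4n+2\beta)\gamma_+-\gamma_-\big]=\frac{\Gamma(n+\beta)}{n!\,\Gamma(\beta)}(1-q)^\beta q^n,\qquad n\ge0. \tag{9}
$$

In the other two regimes $\mathsf K$ is a multiplication operator, and the limiting densities are proportional to

$$
\text{(ii)}\quad Y^{\beta-1}\phi(\sqrt Y)^2\ \ (Y>0),\qquad\qquad\text{(iii)}\quad Y^{2\beta-1}e^{-Y^2/2}. \tag{10}
$$

By (7), the principal resonance of $\chi''$ has these shapes with $\beta=1/2$.

## IV. Nonlinear Dynamical Susceptibilities

Add a drive $-\frac h2\sigma_z\cos\nu\tau$, where $\tau$ is time. To lowest order in $h$, the $k$-photon transition rate is

$$
2\pi(h/4)^{2k}\sum_f|\alpha_f|^2\,\delta(k\nu-E_f).
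$$

It determines the $k$-photon absorptive part of the susceptibility of order $2k-1$. The amplitudes are $\alpha_f=\langle f|v(E_f)\rangle$, where

$$
v(E)=\sigma_zG_{k-1}\sigma_z\cdots G_1\sigma_z\psi,\qquad G_j=(z_j-K)^{-1},\qquad z_j=j\Big(\frac Ek+i\delta_N\Big). \tag{11}
$$

A broadening $\delta_N$ is needed because an intermediate energy can coincide with an excitation of the environment. We allow any $N^{-p}\le\delta_N\le N^{-1}$, with $p$ an arbitrary fixed positive integer. The limits will not depend on this choice.

To select the principal resonance, let $I$ be the interval $|E-\Delta_0|\le\Delta_0/2k$, and put

$$
\Phi_k=\sum_{E_f\in I}\alpha_f|f\rangle,\qquad W_k=\|\Phi_k\|^2 .
$$

The integrated weights of [3] correspond to $I_{\rm lin}=\pi W_1/4$ and $I_{\rm nonlin}=\pi h^2W_2/128$. Finally, define

$$
A_k(\mu)=\Big(\frac{k^k}{k!}\Big)^2\,\frac{(1-\mu^2)^{k/2}}{t^{k-1}}\prod_{j=1}^{k-1}\Big(\mu-1+\frac{2j}k\Big). \tag{12}
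$$

This function has parity $(-1)^{k-1}$, and its zeros in $(-1,1)$ are simple.

**Theorem 1.** *For every $k\ge1$ there is $C=C(k,p,\Lambda)$ such that, for every environment (1),*

$$
\|\Phi_k-(-1)^k\Psi_{A_k}\|\le C/N . \tag{13}
$$

*Consequently,*

$$
|W_k-A_k(m)^2|\le \frac C{\sqrt N},\qquad\sum_{E_f\in I}|\alpha_f|^2(E_f-\Delta_0)^2\le\frac CN. \tag{14}
$$

The error in (13) is smaller than the fluctuations of $B$. The estimate therefore remains informative where $A_k(m)$ vanishes.

**Theorem 2.** *In the uniform case, the $k$-photon line shape converges weakly to (9) or (10). The index is $\beta=1/2$, except in the following three cases, where $\beta=3/2$.*

*For even $k$ in the coherent phase (i),*

$$
W_k\sim A_k'(0)^2\,\frac{\omega}{2t\sqrt{\kappa(\kappa-1)}}\;N^{-1}. \tag{15}
$$

*For even $k$ in the critical region (ii),*

$$
W_k\sim A_k'(0)^2\,\frac{\omega^2}{\lambda^2}\Big(\frac{16\lambda^2}{\lambda^2+\omega^2}\Big)^{1/3}\Big(\int\xi^2\phi^2\,d\xi\Big)\,N^{-2/3}. \tag{16}
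$$

*At a dark point $m=1-2j/k$ in the decoherent phase (iii),*

$$
W_k\sim A_k'(m)^2\,\frac{\omega^2(1-m^2)^2}{\lambda^2\sqrt{1-\kappa^2}}\;N^{-1}. \tag{17}
$$

For even $k$, $|A_k'(0)|=k^kt^{1-k}/[(k-1)!!]^2$. The integral in (16) depends only on $g$, so all even orders share one critical scaling function.

To see where (12) comes from, freeze $B=b$ and set the broadening to zero. Let $K_b=H_b+\Delta/2$ and $\nu=\Delta/k$. Put $v_0=e_-$ and $v_j=(j\nu-K_b)^{-1}\sigma_zv_{j-1}$ for $0<j<k$. The amplitude is $\alpha=e_+\cdot\sigma_zv_{k-1}$.

Shifting the dipole operator by a constant is a standard device in nonlinear optics [12]. We choose the shift that leaves an operator of rank one, $\sigma_z+1=2|{\uparrow}\rangle\langle{\uparrow}|$. The series $\tilde v(z)=\sum_j\tilde v_jz^j=e^{z/\nu}\sum_{j<k}v_jz^j$ satisfies

$$
\big[\nu z\partial_z-K_b-z(\sigma_z+1)\big]\tilde v(z)=-z^ke^{z/\nu}\sigma_zv_{k-1}.
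$$

For $0<j<k$, the coefficient of $z^j$ gives $\tilde v_j=2(j\nu-K_b)^{-1}|{\uparrow}\rangle\langle{\uparrow}|\tilde v_{j-1}\rangle$. Hence

$$
\langle{\uparrow}|\tilde v_j\rangle=\Big[\frac{1-\mu}{j\nu}+\frac{1+\mu}{(j-k)\nu}\Big]\langle{\uparrow}|\tilde v_{j-1}\rangle=-\frac{k\mu-k+2j}{\nu j(k-j)}\,\langle{\uparrow}|\tilde v_{j-1}\rangle .
$$

The coefficient of $z^k$, projected on $e_+$, gives $\alpha=2\langle e_+|{\uparrow}\rangle\langle{\uparrow}|\tilde v_{k-1}\rangle$. Now use $2\langle e_+|{\uparrow}\rangle\langle{\uparrow}|e_-\rangle=-\sqrt{1-\mu^2}$ and $1/\nu=k\sqrt{1-\mu^2}/t$. The result is

$$
\alpha=(-1)^kA_k(\mu). \tag{18}
$$

Appendix A shows that restoring the dynamics of the environment changes the amplitude vector by only $O(1/N)$, which is (13). The bounds (14) follow from (13) and Lemma 3(a), since $K$ is bounded.

For Theorem 2, Lemma 3 gives $\|\Psi_{A_k}\|\ge cN^{-1/2}$ in every regime. By (13), the norms of $\Phi_k$ and $\Psi_{A_k}$ are asymptotically equal, and the normalized vectors agree up to a sign and $o(1)$. So they have the same limiting line shape. Equations (15)–(17) follow from (8), using $\|\xi\phi\|^2=1/2\gamma_-$ in (i) and $\|\xi\phi\|^2=1$ in (iii). ∎

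Up to $O(N^{-1/2})$, the first three weights are

$$
W_1=1-m^2,\qquad W_2=\frac{16\,m^2(1-m^2)}{\Delta_0^2},\qquad W_3=\frac{81\,(1-m^2)(9m^2-1)^2}{16\,\Delta_0^4}.
$$

The second is the law of [3], with the nominal frequency now fixed as $\nu_0=\Delta_0=t/\sqrt{1-m^2}$. This dependence on $m$ moves the maximum. At fixed $t$, the limiting two-photon weight peaks at $m^2=1/3$, with value $64/27t^2$, for every environment.

The three-photon weight is finite in the coherent phase. It falls to zero at $m=1/3$, revives, and vanishes again as $m\to1$. In the uniform model the dark points of order $k$ lie at

$$
\kappa_{k,j}=\frac{2\sqrt{j(k-j)}}{\sqrt{k^2+(k-2j)^2\lambda^2/\omega^2}},\qquad1\le j<k/2 .
$$

At these points the spontaneous bias is $b_0=(k-2j)\nu$. The environment thus supplies the integer bias at which an isolated TLS has exact crossings [13,14].

## V. Conclusion

The whole hierarchy of multiphoton weights of (1) is fixed, at large $N$, by $t$ and the order parameter. The ratio $\Delta_0^2W_2/16W_1$ measures $m^2$, as proposed in [3]. The dark points add a null measurement that needs no calibration of the drive: the three-photon line disappears when $m=1/3$, whatever the couplings.

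Ref. [4] associated the survival of the resonance through the transition with the monochromatic spectrum of the Mermin bath. Theorem 1 shows that the resonance survives, and becomes sharp, for any bounded distribution of the $\omega_j$. What the proof requires is a slow environment, with single-spin frequencies $\omega_j/2N$.

The results hold at zero temperature, at fixed $k$, and to lowest order in the drive at each resonance. The line shapes and Eqs. (15)–(17) are proved only for uniform couplings. We make no claim about the Ohmic spin-boson model, whose bath is not slow.

## Appendix A: Derivation of the Multiphoton Amplitude

Let $Q(y)=y(y^2-\Delta_0^2)$. A *word* $M$ is a fixed finite product of factors $K$ and $\sigma_z$. Let $M_b$ be the same product with $K_b$ in place of $K$.

**Lemma 4.** *For every word $M$ and every $n$,*

$$
\|M\psi-M_B\psi\|\le C/N,\qquad\|Q(K)^nM\psi\|\le CN^{-n/2}. \tag{A1}
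$$

*Proof.* The first bound follows by induction on the length of $M$. Indeed, $K$ is bounded, and (4) and Lemma 1(b) give

$$
KM_B\psi=[H,M_B]\psi=(H_BM_B-M_BH_B)\psi+O(1/N)=K_BM_B\psi+O(1/N).
$$

For the second, call $N^{-1}\sum_j\mathbf a_j\cdot\mathbf s_j$ *collective* if the vectors $\mathbf a_j$ are uniformly bounded. Both $B$ and $H_E$ are collective. Collective operators are bounded, and the commutator of two of them is $N^{-1}$ times a third.

Let $\mathcal A$ consist of polynomials in Pauli matrices and collective operators, with degree, number of terms and coefficients bounded independently of $N$. Let $\mathcal A_n$ consist of sums of boundedly many terms $N^{-a}FD^d$, with $F\in\mathcal A$ and $2a+d\ge n$. By Lemma 1(a), elements of $\mathcal A_n$ map $\psi$ to vectors of norm $O(N^{-n/2})$.

Write $L=[H,\cdot\,]$. Since $[D,\mathcal A]\subset N^{-1}\mathcal A$, we have $D\mathcal A_n\subset\mathcal A_{n+1}$. It follows that

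$$
L(D^d)=\sum_{i=0}^{d-1}D^i[H,D]D^{d-1-i}\in\mathcal A_{d+1}.
$$

Thus $L$ preserves each $\mathcal A_n$, and

$$
Q(L)(N^{-a}FD^d)-N^{-a}\big(Q(L)F\big)D^d\in\mathcal A_{2a+d+1}. \tag{A2}
$$

Every element of $\mathcal A$ is a sum of terms $F=\theta(B)X$, with $\theta$ a $2\times2$ matrix polynomial and $X$ a product of collective operators. Modulo $N^{-1}\mathcal A$ we have $LF=[H_B,\theta(B)]X$. For $2\times2$ matrices, $\mathrm{ad}_{H_b}^3=\Delta(b)^2\,\mathrm{ad}_{H_b}$. Therefore $Q(L)F=D[H_B,\theta(B)]X$ modulo $N^{-1}\mathcal A$, so $Q(L)F\in\mathcal A_1$. By (A2), $Q(L)\mathcal A_n\subset\mathcal A_{n+1}$.

Finally, $KF\psi=(LF)\psi$ for every operator $F$. So $M\psi=F\psi$ for some $F\in\mathcal A$, and $Q(K)^nM\psi=(Q(L)^nF)\psi=O(N^{-n/2})$. ∎

*Proof of (13).* We approximate $\Phi_k$ by a polynomial in $K$ and $\sigma_z$ acting on $\psi$. We then compare with the same polynomial for the frozen TLS.

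For $E\in I$ and $0<j<k$,

$$
\frac{\Delta_0}{2k}\le\mathrm{Re}\,z_j\le\min I-\frac{\Delta_0}{2k^2}. \tag{A3}
$$

Hence $|Q(z_j)|\ge c$. We have the identity

$$
G_j=q_j(K)+G_j\frac{Q(K)^n}{Q(z_j)^n},\qquad q_j(y)=\frac{1-Q(y)^n/Q(z_j)^n}{z_j-y},
$$

where $q_j$ is a polynomial. Insert it in (11) for $G_1$, then for $G_2$ in the polynomial term, and so on. This gives finite sums

$$
v(E)=\sum_ic_i(E)M_i\psi+r(E),\qquad r(E)=\sum_iT_i(E)\,Q(K)^nM_i'\psi .
$$

Here $M_i,M_i'$ are words, and the scalars $c_i$ have bounded derivatives of every fixed order on $I$. Each $T_i$ is such a scalar times factors $\sigma_z$ and at most $k-1$ resolvents. If $R\ge1$ bounds all the resolvents on $I$, then $\|T_i\|+\|dT_i/dE\|\le CR^k$.

Write $I=[E_-,E_+]$. The contribution of $r$ to $\Phi_k$ is

$$
\sum_{E_f\in I}|f\rangle\langle f|r(E_f)\rangle=1_I(K)\,r(E_-)+\int_I1_{[E,E_+]}(K)\,r'(E)\,dE .
$$

Its norm is at most $CR^k\max_i\|Q(K)^nM_i'\psi\|$, independently of the dimension of the Hilbert space.

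The other terms contribute $\sum_i(c_i1_I)(K)M_i\psi$. Let $\tilde c_i$ be the polynomial of degree less than $3n$ that matches $c_i1_I$ and its first $n-1$ derivatives at $0$ and $\pm\Delta_0$. Its coefficients are bounded. On any fixed bounded interval, $|c_i1_I-\tilde c_i|\le C|Q|^n$. This holds by Taylor's theorem near the three roots of $Q$, and because $|Q|\ge c$ away from them. With $\Pi=\sum_i\tilde c_i(K)M_i$, we obtain

$$
\|\Phi_k-\Pi\psi\|\le CR^k\max_M\|Q(K)^nM\psi\|, \tag{A4}
$$

where $M$ ranges over a fixed finite set of words.

The derivation of (A4) used only that $K$ is bounded and self-adjoint. We apply it twice, with $n=2pk+2$.

*The full system.* Here $R=1/\delta_N\le N^p$. Lemmas 4 and 1(b) give

$$
\Phi_k=\Pi_BP_-(B)\psi+O(1/N). \tag{A5}
$$

*The frozen TLS.* Replace $(K,\psi)$ by $(K_b,e_-)$, with $|b|\le\Lambda/2$, and suppose first that $\Delta(b)\in I$. The spectrum of $K_b$ is $\{0,\Delta(b)\}$. Thus $R\le C$ by (A3), and $\|Q(K_b)\|\le C|b^2-b_0^2|$. The broadening changes (18) by $O(\delta_N)$. Therefore

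$$
\|\Pi_be_--(-1)^kA_k(\mu(b))\,e_+\|\le C\big(|b^2-b_0^2|^n+\delta_N\big). \tag{A6}
$$

If $\Delta(b)\notin I$, then $|b^2-b_0^2|\ge c$ and the left side is bounded, so (A6) still holds.

Apply (A6) to each component $P_-\psi(s)$ in (A5), and recall that $e_+=i\sigma_ye_-$. The total error is at most $C(\|D^n\psi\|+\delta_N+1/N)$. By Lemma 1 this is $O(1/N)$. ∎

## Appendix B: Derivation of the Scaling Limit

We prove Lemma 2. In the spin $N/2$ multiplet, $H_E$ has hopping amplitude $-J(x\pm1/N)$ between $x$ and $x\pm2/N$, where $J(x)=\frac\omega8\sqrt{(1+1/N)^2-x^2}$. Hence

$$
H_E=T-2J(x)+\rho_N(x),\qquad\langle u,Tu\rangle=\sum_xJ(x+\tfrac1N)\,|u(x+\tfrac2N)-u(x)|^2 . \tag{B1}
$$

Here $\rho_N=2J(x)-J(x+1/N)-J(x-1/N)$. It is nonnegative by concavity, and is $O(N^{-2})$ on compact subsets of $(-1,1)$.

*Reduction to a scalar problem.* Let $H_-=H_E-\Delta/2=T+V_N+\rho_N$. At neighbouring sites, $e_-\cdot e_-=1+O(N^{-2})$ and $e_-\cdot e_+=O(1/N)$. Projecting $H\psi=E_0\psi$ on $e_-$ and using Lemma 1(b) gives

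$$
(H_--E_0)u=O(N^{-2}),\qquad\|u\|^2=1-O(N^{-2}).
$$

Trial states along $e_-$ give $E_0\le\min\operatorname{spec}H_-+O(N^{-2})$. Since $\varepsilon\gg N^{-2}$, the function $u$ minimizes the energy of $H_-$ up to $o(\varepsilon)$.

The Perron–Frobenius signs give $u>0$, after a choice of overall phase. The symmetry that combines $\sigma_x$ with $x\to-x$ then makes $u$ even.

*The potential.* Put $U_N(\xi)=[V_N(x)-V_N(x_*)]/\varepsilon$, and let $V$ be $V_N$ with $1+1/N$ replaced by $1$. Near the origin,

$$
V(x)-V(0)=\frac\omega8\Big(1-\frac1\kappa\Big)x^2+\Big(\frac\omega{32}+\frac{\lambda^4}{256t^3}\Big)x^4+O(x^6).
$$

In regime (iii),

$$
V'(x_*)=0,\qquad V''(x_*)=\frac{\omega}{4\eta^3}-\frac{\lambda^2t^2}{8\Delta_0^3}=\frac{\omega(1-\kappa^2)}{4\eta^3}.
$$

For bounded $\xi$, the difference $V_N-V$ varies by $O(\ell^2/N)$ in (i) and (ii), and by $O(\ell/N)$ in (iii). This is $o(\varepsilon)$ in each case. Hence $U_N\to U$ locally uniformly.

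As a function of $x^2$, $V_N$ has second derivative at least $c$. Its first derivative at $x_*^2$ is at least $c$ in (i), is $O(N^{-2/3})$ in (ii), and is $O(1/N)$ in (iii). It follows that, for large $N$,

$$
U_N(\xi)\ge c\xi^2-C \tag{B2}
$$

on the whole lattice in (i) and (ii), and for $x\ge0$ in (iii).

*Convergence.* Consider the quadratic form of $\varepsilon^{-1}(H_--V_N(x_*))$. The lattice spacing in $\xi$ is $2/N\ell$, which tends to zero. On smooth compactly supported functions, extended evenly in (iii), the form therefore converges to $\int(|\varphi'|^2+U|\varphi|^2)\,d\xi$. So its value on $u$ has upper limit at most $\epsilon_0$.

By (B2), $\|\xi u\|$ is then bounded, and the linear interpolants of $u$ are bounded in $H^1$ on every bounded interval. Hence every subsequence has a further subsequence converging in $L^2$ to a nonnegative unit vector.

Add to the form the constant $C$ of (B2), and split the result into the nonnegative parts

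$$
\varepsilon^{-1}(T+\rho_N),\qquad U_N+C-c\xi^2,\qquad c\xi^2 .
$$

Each part has lower limit at least its continuum value on the limit vector. To see this, restrict to a bounded interval, use weak lower semicontinuity, and then enlarge the interval.

The limit vector thus has energy at most $\epsilon_0$, so it equals $\phi$. This proves $u\to\phi$ and the formula for $E_0$. Since the sum of the three parts converges to the sum of their lower bounds, each part converges separately. In particular $\|\xi u\|\to\|\xi\phi\|$. Together with weak convergence, this gives $\xi u\to\xi\phi$. ∎
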